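\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\rhob{\widetilde{\rho}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\jx{\langle x\rangle}

\allowdisplaybreaks
\begin{document}

\title[Traffic models with a finite look-ahead distance]{On the critical exponent for global regularity in traffic models with a finite look-ahead distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76A30, 35L65, 35B44, 35B51, 35B65.}
\keywords{nonlocal conservation law, traffic flow, global regularity, critical threshold, critical exponent}

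\begin{abstract}
We study the traffic flow model with an Arrhenius-type slowdown factor and a finite look-ahead distance. Lee and Tan asked whether this model has subcritical initial data, that is, data whose solutions stay smooth for all time.

We answer the question for every bounded, non-increasing, compactly supported weight. If $W$ is the integral of the weight, then non-zero subcritical data exist in $L^p(\R)$ if and only if $p>1+2/W$. In particular, for the uniform weight on $[0,L]$, they exist in $H^s(\R)$, $s>3/2$, exactly when $L>2$.

The proof of global regularity adapts the phase plane comparison of Hamori and Tan, in which the nonlocal terms are controlled through a mediant. The proof of blowup counts the cars that overtake a characteristic path.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Macroscopic traffic flow models}
The basic continuum description of traffic on a road is the Lighthill-Whitham-Richards (LWR) model \cite{LW,Ri},
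\[
\pa_t\rho+\pa_x\big(f(\rho)\big)=0,\quad f(\rho)=\rho(1-\rho),
\]
for the density $\rho\in[0,1]$. Its solutions form a shock as soon as the initial density increases somewhere. Hence no non-zero density that vanishes at infinity can stay smooth.

Sopasakis and Katsoulakis \cite{SK} derived a model in which drivers slow down in response to the traffic ahead of them:
\begin{equation}\label{eq:main}
\begin{cases}
\pa_t\rho+\pa_x\big(f(\rho)e^{-\rhob}\big)=0,\quad \rhob(t,x)=\displaystyle\int_0^\infty w(z)\rho(t,x+z)\,dz,\\
\rho(0,x)=\rho_0(x).
\end{cases}
\end{equation}
Up to a multiplicative constant, the standard weights with look-ahead distance $L$ are the uniform weight of \cite{SK} and the linear weight of Kurganov and Polizzi \cite{KP},
\begin{equation}\label{eq:weights}
w(z)=\mathbf 1_{[0,L]}(z)\quad\text{and}\quad w(z)=2(1-z/L)_+.
\end{equation}

\subsection{Critical thresholds for nonlocal models}
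One expects a \emph{critical threshold phenomenon} \cite{ELT} for \eqref{eq:main}, with supercritical data producing shocks and subcritical data producing global smooth solutions.

For a finite look-ahead distance, the literature addresses the supercritical side. Li and Li \cite{LiLi} found several scenarios of shock formation, such as a vacuum behind a point of maximal density. Lee and Liu \cite{LeeLiu} proved blowup for $H^2$ data with a sufficiently large positive slope. Their conditions were recently weakened by Chen, Luo and Yin \cite{CLY}. For instance, when the linear weight is normalized to have integral one, it suffices that $\rho_0'>1/L$ at one point. These criteria do not apply to small and slowly varying data.

Subcritical data are known for the infinite look-ahead distance, $w\equiv1$. Lee and Tan \cite{LeeTan} found the sharp threshold in this case, and Hamori and Tan \cite{HT1} extended it to a class of fluxes. Both works use the identity $\pa_x\rhob=-\rho$, which makes the trajectories of $(\rho,\pa_x\rho)$ local. In \cite{HT2}, Hamori and Tan treated a second-order model with the same weight. There the trajectories are nonlocal. They observed that the slope of a trajectory is a \emph{mediant} of quotients that can be bounded by local information, and deduced a comparison principle with a locally defined threshold.

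The identity $\pa_x\rhob=-\rho$ fails when $L<\infty$. Lee and Tan \cite[Section 1.3]{LeeTan} posed as an open question whether the uniform and linear weights admit any subcritical data. The uniform weights connect the LWR model, $L=0$, which has no non-zero decaying subcritical data, to the case $L=\infty$, which has many.

\subsection{A critical exponent for finite look-ahead distances}
We show that the answer depends on the weight only through its integral $W$, and is governed by the exponent
\begin{equation}\label{eq:pstar}
p_*=1+\frac2W.
\end{equation}
All non-zero data in $L^{p_*}(\R)$ lead to blowup. For every $q>p_*$, there is an open set of subcritical data that decay like $|x|^{-1/q}$.

Here is a formal explanation. At low density and on large scales, \eqref{eq:main} behaves like the local conservation law with flux $\rho-(1+W)\rho^2$. A shock of that law, with states $r_-<r_+$, has speed $1-(1+W)(r_-+r_+)$. The characteristics of \eqref{eq:main} ahead of it have speed $1-(2+W)r_+$. They pass through the wave, which then has a smooth profile, when
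\[
r_+<(1+W)r_-.
\]
Restrictions of this kind are familiar from relaxation and radiating gas models \cite{Wh,KN}. On the other hand, a tail $|x|^{-1/q}$ generates a self-similar shock with $r_+/r_-\geq(q+1)/(q-1)$. The two inequalities are compatible if and only if $q>p_*$.

To prove global regularity, we must follow such a wave for all time. Its relative strength is not small. Moreover, for the uniform weight, oscillations of period $L$ are not damped at all. We use the idea of \cite{HT2} in a different phase plane, that of density and flux. In this plane, the nonlocal source in the dynamics of the slope is governed by a mediant of the slopes ahead. Inside the wave this mediant is close to the wave speed, which gives the source a favorable sign. Outside the wave, we compare $\pa_x\rho$ with a threshold that solves a local Riccati equation.

The blowup result rests on a different argument. We show that, in a global smooth solution, at least $c\,t^{1/(1+W)}$ cars overtake a suitable characteristic path by time $t$. Solutions with data in $L^{p_*}$ decay too quickly to supply that many.

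\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements. Section \ref{sec:lwp} collects the local theory and the comparison principles. Blowup is proved in Section \ref{sec:blowup}, with one averaged estimate postponed to the Appendix. The global solutions are constructed in Section \ref{sec:gwp}.

\subsection*{Notation}
We write $\jx=(1+x^2)^{1/2}$ and $g_+=\max\{g,0\}$. The space $C_b^k$ consists of functions whose derivatives up to order $k$ are continuous and bounded. Positive constants $c$ and $C$ may change between lines, and $g\approx h$ means $ch\leq g\leq Ch$.

\section{Statement of Main Results}\label{sec:results}

We assume throughout that
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The weight $w\geq0$ is bounded and non-increasing, it vanishes on $(L,\infty)$, and $W:=\int_0^Lw(z)\,dz>0$.\smallskip
\item\label{A2} The initial density satisfies $0\leq\rho_0\leq1$.
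\end{enumerate}
A solution on $[0,T_*)$ is called \emph{classical} if it belongs to $C^1_b([0,T]\times\R)$ for every $T<T_*$, and \emph{smooth} if the same holds with $C_b^\infty$.

The local theory is standard; see \cite{LiLi,LeeLiu} for the Sobolev setting. We need it for data that decay slowly.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
For $\rho_0\in C_b^\infty(\R)$, the problem \eqref{eq:main} has a unique smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\pa_x\rho$ is unbounded from above on $[0,T_*)\times\R$. If $\rho_0\in H^k(\R)$ for an integer $k$, then $\|\rho(t)\|_{H^k}$ is locally bounded on $[0,T_*)$.
\end{theorem}

The blowup condition involves only the largest mass on a stretch of road of length $h$,
\[
\omega(h):=\sup_{x\in\R}\int_x^{x+h}\rho_0(y)\,dy.
\]

\begin{theorem}[Finite-time blowup]\label{thm:blowup}
Suppose $\rho_0\not\equiv0$ and
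\begin{equation}\label{eq:super}
\lim_{h\to\infty}h^{-\frac2{2+W}}\,\omega(h)=0.
\end{equation}
Then \eqref{eq:main} has no global classical solution. Condition \eqref{eq:super} holds whenever $\rho_0\in L^p(\R)$ with $1\leq p\leq p_*$.
\end{theorem}

Our main theorem shows that the exponent cannot be improved.

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $q>p_*$. There exist $\eps_*>0$ and a smooth function $\rho_*$, with
\[
\rho_*\approx\jx^{-1/q}\quad\text{and}\quad|\pa_x^k\rho_*|\leq C_k\jx^{-k-1/q},\quad\forall~k\geq1,
\]
such that every $\rho_0\in C_b^\infty(\R)$ with
\begin{equation}\label{eq:sub}
|\rho_0-\rho_*|+\jx\,|\rho_0'-\rho_*'|\leq\eps_*\jx^{-1/q},\quad\forall~x\in\R,
\end{equation}
satisfies \eqref{A2} and generates a global smooth solution of \eqref{eq:main}. Moreover,
\[
\|\rho(t)\|_{L^\infty}\approx(1+t)^{-\frac1{q+1}}\quad\text{and}\quad\pa_x\rho\leq C(1+t)^{-\frac1{q+1}}.
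\]
\end{theorem}

The function $\rho_*$ and all its derivatives belong to $L^p$ for $p>q$. Since $p_*<2$ is equivalent to $W>2$, the three theorems give the following answer to the question of Lee and Tan.

\begin{corollary}\label{cor:main}
Let $1\leq p\leq\infty$ and $s>\frac32$.
\begin{itemize}
\item There is a non-zero global classical solution with $\rho_0\in L^p(\R)$ if and only if $p>1+2/W$.
\item There is a non-zero solution in $C([0,\infty);H^s(\R))$ if and only if $W>2$.
\end{itemize}
\end{corollary}

\begin{remark}
Both weights in \eqref{eq:weights} have $W=L$. Thus the critical look-ahead distance in $H^s$ is $L=2$, and this value belongs to the blowup side. For the normalization $W=1$ used in \cite{LeeLiu,CLY}, we have $p_*=3$. Then every non-zero $H^2$ datum forms a shock, with no condition on its slope, while global solutions exist in $L^p$ for $p>3$. Theorem \ref{thm:blowup} does not provide the explicit bounds on the blowup time obtained in \cite{CLY} for steep data.
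\end{remark}

\begin{remark}
Corollary \ref{cor:main} identifies the spaces that contain subcritical data. We do not classify the individual data in $L^p$ for $p>p_*$, where both behaviors occur. An explicit subcritical condition for increasing data that do not decay is given in Proposition \ref{prop:monotone}.
\end{remark}

\section{Local well-posedness and comparison principles}\label{sec:lwp}

\subsection{The dynamics in a moving frame}
Set $b:=1+W$. Let $\mu$ be the non-negative measure on $(0,L]$ with $w(z)=\mu((z,L])$ for almost every $z$. Its mass is $w_0:=w(0+)$, and $\int z\,d\mu=W$. For a continuous function $g$, define
\[
\widetilde g(x)=\int_0^Lw(z)g(x+z)\,dz,\qquad\cD g(x)=\pa_x\widetilde g(x)=\int\big(g(x+z)-g(x)\big)\,d\mu(z).
\]
If $g\in C^1$, then $\cD g=\widetilde{\pa_xg}$.

From now on we replace $\rho(t,x)$ by $\rho(t,x+t)$, and use the notation
\[
a=e^{-\rhob},\quad J=f(\rho)a,\quad E=\rho-J,\quad\Lambda=1-f'(\rho)a,\quad d=\pa_x\rho,\quad n=\cD\rho=\widetilde d.
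\]
Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:moving}
\pa_t\rho=\pa_xE=\Lambda d+Jn.
\end{equation}
A \emph{characteristic path} is a solution of $X'=-\Lambda(t,X)$, and $\dot g=\pa_tg-\Lambda\pa_xg$ is the derivative along it. The characteristic paths of a classical solution do not cross.

Since $\dot\rho=\rho(1-\rho)an$, the bounds $0\leq\rho\leq1$ persist. Hence $0\leq\rhob\leq W$ and $|n|\leq w_0$. Cars move with velocity $-V$, where $V=1-(1-\rho)a$, and
\begin{equation}\label{eq:speeds}
E=\rho V,\qquad\rho\leq V\leq\rho+\rhob,\qquad V\leq\Lambda\leq2\rho+\rhob.
\end{equation}
If $\rho\leq r$ on $[x,x+L]$, then at the point $x$ we have
\begin{equation}\label{eq:expand}
E=\rho(\rho+\rhob)+O(r^3),\qquad\Lambda=2\rho+\rhob+O(r^2),\qquad J=\rho+O(r^2).
\end{equation}

Our comparisons use the linear operator
\[
\cL u:=\pa_tu-\Lambda\pa_xu-J\cD u.
\]
Let $M$ be the cumulative mass, defined up to a constant by $\pa_xM=\rho$ and $\pa_tM=E$.

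\begin{lemma}\label{lem:identities}
There is a constant $c_0=c_0(W)>0$ such that every classical solution satisfies
\begin{gather}
\cL\rho=\cL E=0,\qquad\cL x=-\Lambda-WJ,\label{eq:Lrho}\\
\dot M=-a\rho^2,\qquad-E\leq\cL M\leq-c_0E.\label{eq:LM}
\end{gather}
If the solution is smooth, then
\begin{equation}\label{eq:Ld}
\cL d=a\big(2d^2+2f'(\rho)nd-f(\rho)n^2\big).
\end{equation}
Moreover, for any $C^1$ function $\varsigma(t)$, the quantity $\theta:=\varsigma d-\pa_xE=(\varsigma-\Lambda)d-Jn$ satisfies
\begin{equation}\label{eq:Ltheta}
\cL\theta=(\pa_x\Lambda)\,\theta+(\pa_xJ)\,\widetilde\theta+\varsigma'd.
\end{equation}
\end{lemma}
\begin{proof}
The identity $\cL\rho=0$ is \eqref{eq:moving}. We have $\pa_tE=\Lambda\pa_t\rho+J\pa_t\rhob=\Lambda\pa_xE+J\cD E$ and $\cD x=W$. This proves \eqref{eq:Lrho}. Next, $\dot M=E-\Lambda\rho=-a\rho^2$ and $\cD M=\rhob$. Therefore
\[
-\cL M=a\rho\big(\rho+(1-\rho)\rhob\big),\qquad\text{while}\qquad E=a\rho\big(\rho+e^{\rhob}-1\big).
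\]
Now \eqref{eq:LM} follows from $\rhob\leq e^{\rhob}-1\leq e^W\rhob$ and $\rho+(1-\rho)\rhob\geq\max\{\rho,\rhob/b\}$. Finally, differentiate $\cL\rho=0$ and $\cL(\varsigma\rho-E)=\varsigma'\rho$ in $x$, and use
\begin{equation}\label{eq:coeff}
\pa_x\Lambda=a\big(2d+f'(\rho)n\big),\qquad\pa_xJ=a\big(f'(\rho)d-f(\rho)n\big).
\end{equation}
This gives \eqref{eq:Ld} and \eqref{eq:Ltheta}.
\end{proof}

\subsection{A comparison principle and the regularity criterion}

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $\rho$ be a classical solution on $[t_0,T]$. Let $I(t)$ be a closed interval whose endpoints $x_l<x_r$ are infinite or $C^1$ functions of $t$. Let $u$ be continuous and bounded above on $\{x\in I(t)+[0,L]\}$, and $C^1$ where it is positive. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\cL u(t,x)\leq C\sup_{[x,x+L]}u_+(t,\cdot)$ whenever $x\in I(t)$ and $u(t,x)>0$;
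\item $u\leq0$ at $t=t_0$, and also on $[x_r,x_r+L]$ if $x_r$ is finite;
\item if $x_l$ is finite, then $u\leq0$ along $x_l$, or $x_l$ is constant, or $x_l$ is a characteristic path.
\end{enumerate}
Then $u\leq0$.
\end{lemma}
\begin{proof}
Let $U(t)=\sup u_+(t,\cdot)$. Start from a point where $u>0$ and follow the characteristic path backward in time. It cannot leave $I(t)$ while $u>0$. For the last two cases of (iii), this is because $\Lambda\geq0$ and the paths do not cross. Along this part of the path, $\dot u=\cL u+J\cD u\leq(C+w_0)U$. Hence $U(t)\leq(C+w_0)\int_{t_0}^tU$, and $U\equiv0$ by Gr\"onwall's inequality.
\end{proof}

In particular, $N(t):=\|\rho(t)\|_{L^\infty}$ is non-increasing.

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
The maps $g\mapsto\widetilde g$ and $g\mapsto\cD g$ are bounded on every $C_b^k$ and $H^k$. Consider the iteration
\[
\pa_t\rho^{j+1}-\Lambda[\rho^j]\pa_x\rho^{j+1}=J[\rho^j]\,\cD\rho^j,\qquad\rho^{j+1}(0)=\rho_0.
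\]
Integration along characteristics bounds the iterates in $C_b^1$, and shows that they contract in $C_b^0$, on a time interval that depends only on $\|\rho_0\|_{C_b^1}$. By interpolation, the source in the transport equation for $\pa_x^k\rho^{j+1}$ is at most $C_k(\|\rho^{j+1}\|_{C_b^k}+\|\rho^j\|_{C_b^k})$. So all the higher norms are bounded on the same interval. This gives existence, and the $C_b^0$ estimate gives uniqueness. The solution continues as long as $d$ is bounded.

The right-hand side of \eqref{eq:Ld} is non-negative when $d\leq-2w_0$. Lemma \ref{lem:comparison} then yields $d\geq\min\{\inf\rho_0',-2w_0\}$, so only the upper bound on $d$ can fail. Finally, $(\rho,\pa_x\rho,\dots,\pa_x^k\rho)$ solves a transport system whose source is linear in these functions and their images under $\cD$, with bounded coefficients. The $L^2$ energy estimate propagates $H^k$.
\end{proof}

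\subsection{The mediant structure}
Consider the curve $x\mapsto(\rho,E)$ in the phase plane, in a region where $d>0$. The condition $\theta\leq0$ says that its slope $\pa_xE/\pa_x\rho$ is at least $\varsigma$. If $\varsigma>\Lambda$, this is an upper bound on $d$. The nonlocal source in \eqref{eq:Ltheta} contains the factor
\begin{equation}\label{eq:mediant}
\widetilde\theta=n\left(\varsigma-\frac{\int_0^Lw(z)\,\pa_xE(x+z)\,dz}{\int_0^Lw(z)\,\pa_x\rho(x+z)\,dz}\right).
\end{equation}
The quotient is a mediant of the slopes ahead of $x$, so it is at least their infimum. This is the integral form of the mediant inequality used in \cite{HT2}. For increasing data it closes the argument immediately.

\begin{proposition}\label{prop:monotone}
Let $\rho_0\in C_b^\infty(\R)$. Suppose that $\varsigma\rho_0'\leq\pa_xE(0,\cdot)\leq\rho_0'$ for a constant $\varsigma>(2+W)\sup\rho_0$. Then the solution is global.
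\end{proposition}
\begin{proof}
With $1$ in place of $\varsigma$, the quantity $\theta$ equals $\pa_xJ$, and the right-hand side of \eqref{eq:Ltheta} is a bounded multiple of $\pa_xJ$ on compact time intervals. By Lemma \ref{lem:comparison}, $\pa_xJ\geq0$ persists. For the given $\varsigma$, we then have $(\pa_xJ)\widetilde\theta\leq C\sup_{[x,x+L]}\theta_+$, so $\theta\leq0$ persists too. Hence $(\varsigma-\Lambda)d\leq Jn\leq w_0$. Since $\Lambda\leq(2+W)\sup\rho_0$, Theorem \ref{thm:lwp} applies.
\end{proof}

An example is $\rho_0=\eps+\eps^2\tanh(\eps x)$ with $\varsigma=(2+\frac32W)\eps$ and $\eps$ small, for which $\pa_xE=(2b\eps+O(\eps^2))\rho_0'$ initially. Decaying data are not monotone. In Section \ref{sec:gwp} we will localize this argument to the wave, where the mediant can be computed up to a small error.

\section{Finite-time blowup}\label{sec:blowup}

In this section we prove Theorem \ref{thm:blowup} by contradiction. Let $\rho$ be a global classical solution with $\rho_0\not\equiv0$ satisfying \eqref{eq:super}. Constants depend only on $w$ and $\omega(1)$. Set
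\[
\alpha=\frac2{2+W},\quad\beta_*=\frac W{2b},\qquad\text{so that}\qquad(2-\alpha)(1-\beta_*)=1,\quad1-2\beta_*=\frac1b.
\]

\subsection{A priori bounds}
By \eqref{eq:Lrho} and \eqref{eq:LM}, $M+c_0tE$ is a subsolution and $M+tE$ is a supersolution for $\cL$. Such combinations go back to the estimates of B\'enilan and Crandall \cite{BC} for homogeneous equations. The first one gives decay.

\begin{lemma}\label{lem:decay}
Let $A(t)=\int_0^tN(s)\,ds$. Then $N(t)\leq A(t)/t$ and $A(t)^2\leq Ct\,\omega(A(t))$.
\end{lemma}
\begin{proof}
The first bound holds because $N$ is non-increasing. Fix $x_0\in\R$ and $h>0$, and let
\[
u=M+c_0tE-M(0,x_0)-\omega(h)\Big(1+\frac{x-x_0+2bA(t)}h\Big),\qquad x\geq x_0.
\]
Then $u\leq0$ initially, and $u$ is bounded above on finite time intervals. Since $\cL x\geq-2bN$, we have $\cL u\leq0$. Lemma \ref{lem:comparison} gives $u(t,x_0)\leq0$. Use $M(t,x_0)\geq M(0,x_0)$ and $E\geq\rho^2$, and then choose $h=A(t)$. We obtain $tN(t)^2\leq C\omega(A(t))$. As $\omega\circ A$ is non-decreasing, integration gives $A(t)\leq C\sqrt{t\,\omega(A(t))}$.
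\end{proof}

Together with \eqref{eq:super}, the lemma implies
\begin{equation}\label{eq:fast}
N(t)=o(t^{-\beta_*})\quad\text{and}\quad\int_0^tN(s)^2\,ds=o(t^{1/b}),\quad\text{as }t\to\infty.
\end{equation}

Given a characteristic path $X$ and a time $t_1$, the mass of the cars that overtake $X$ during $[t_1,t]$ is
\begin{equation}\label{eq:m}
m(t):=M(t_1,X(t_1))-M(t,X(t))=\int_{t_1}^t(a\rho^2)(s,X(s))\,ds.
\end{equation}
Apply Lemma \ref{lem:comparison} to $M(t_1,X(t_1))-M-tE$ on $[X(t),\infty)$. This yields
\begin{equation}\label{eq:Elower}
tE(t,x)\geq m(t)-N(t)\big(x-X(t)\big),\quad\forall~t\geq t_1,~x\geq X(t).
\end{equation}
If we could replace $\rhob$ by $W\rho$ along $X$, then \eqref{eq:m} and \eqref{eq:Elower} would give $m'\geq m/(bt)$ to leading order, in conflict with \eqref{eq:fast}. We now prove an averaged version of this inequality.

\subsection{The density along a characteristic path}
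Let $r$ be so small that $e^{-Wr}\geq\frac12$ and $r^{-1/2}\geq\max\{1,L\}$, and suppose $N(s)\leq r$. We work on the time interval $[s,s+\tau]$, with the scales
\[
\ell=r^{-1/2},\qquad\tau=\ell/r=r^{-3/2}.
\]
The local oscillation $\cV(t,x):=\int_0^Lw(z)|\rho(t,x+z)-\rho(t,x)|\,dz$ is small on average.

\begin{lemma}\label{lem:osc}
For every interval $I$ of length $\ell$,
\[
\int_s^{s+\tau}\!\!\int_I\cV\,dx\,dt\leq Cr^{1+\frac1{18}}\ell\tau.
\]
\end{lemma}

The proof is in the Appendix. To pass from averages to a single path, we use the one-sided Kruzhkov entropies \cite{Kr}. Let
\[
Q=\{(t,x):s\leq t\leq s+\tau,~X(t)\leq x\leq X(s)+\ell\}.
\]
Since $0\leq\Lambda\leq2br$, the width of $Q$ is at most $(2b+1)\ell$.

\begin{lemma}\label{lem:trace}
Let $0\leq k\leq r$ and $g=(k-\rho)_+$. Let $\chi$ be Lipschitz on $Q$, with $0\leq\chi\leq2b$ and $|\pa_x\chi|\leq1/\ell$. Assume that $\chi$ vanishes at $t=s$ and at $x=X(s)+\ell$. Then
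\[
\frac12\int_s^{s+\tau}(\chi g^2)(t,X(t))\,dt\leq\iint_Qg\,\big(\pa_t\chi-b(\rho+k)\pa_x\chi\big)\,dx\,dt+Cr^{2+\frac1{18}}\tau.
\]
\end{lemma}
\begin{proof}
From \eqref{eq:moving} and $f(k)-f(\rho)=(k-\rho)(1-k-\rho)$, we have almost everywhere
\[
\pa_tg=\pa_x(\Lambda g+ag^2)-f(k)\,a\,n\,\mathbf 1_{\{\rho<k\}}.
\]
By convexity, $-n\mathbf 1_{\{\rho<k\}}\leq\cD g=\pa_x\widetilde g$. Since $|\pa_xa|\leq Cr$, it follows that
\[
\pa_tg\leq\pa_xF+Cr^3,\qquad F:=\Lambda g+ag^2+f(k)a\widetilde g.
\]
Multiply by $\chi$ and integrate over $Q$. The term at $t=s+\tau$ has a good sign, and we get
\[
\int_s^{s+\tau}\big(\chi(F-\Lambda g)\big)(t,X(t))\,dt\leq\iint_Q(g\,\pa_t\chi-F\pa_x\chi)\,dx\,dt+Cr^3\ell\tau.
\]
On the left, $F-\Lambda g\geq g^2/2$. On the right, $|\rhob-W\rho|$ and $|\widetilde g-Wg|$ are at most $\cV$. Hence \eqref{eq:expand} gives $F=b(\rho+k)g+O(r\cV+r^3)$. We conclude by Lemma \ref{lem:osc} and $r^3\ell=r^{5/2}$.
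\end{proof}

Two choices of $\chi$ give two lower bounds on the growth of $m$.

\begin{proposition}\label{prop:growth}
Let $s\geq t_1$ and $v=(X(s)-X(s+\tau))/\ell$. Then
\begin{equation}\label{eq:growth1}
m(s+\tau)-m(s)\geq\big(cv^4-Cr^{\frac1{18}}\big)r^2\tau.
\end{equation}
If in addition $r^2s\geq\omega(1)$, then
\begin{equation}\label{eq:growth2}
m(s+\tau)-m(s)\geq\frac\tau{bs}\,m(s)-Cr^{2+\frac1{144}}\tau.
\end{equation}
\end{proposition}
\begin{proof}
Note that $0\leq v\leq2b$. Take $k=vr/(4b)$ and $\chi=\ell^{-1}\big(X(s)-x-2bk(t-s)\big)_+$. Where $\chi>0$, the integrand over $Q$ in Lemma \ref{lem:trace} equals $-bg^2/\ell\leq0$. Let $I$ be the final subinterval of $[s,s+\tau]$ of length $v\tau/(8b)$. For $t\in I$ we have $X(s)-X(t)\geq\frac34v\ell$, so $\chi(t,X(t))\geq v/4$. Thus $v\int_Ig^2(t,X(t))\,dt\leq Cr^{2+1/18}\tau$. Since $k^2\leq2\rho^2+2g^2$,
\[
vk^2|I|\leq8b\big(m(s+\tau)-m(s)\big)+Cr^{2+\frac1{18}}\tau,
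\]
which is \eqref{eq:growth1}.

For \eqref{eq:growth2}, take $k^2=m(s)/(bs)$. By \eqref{eq:Elower} and $E\leq br^2$, we have $k\leq r$. On $Q$, the bounds \eqref{eq:speeds} and \eqref{eq:Elower} give
\[
b\rho^2+r\cV\geq E\geq bk^2-\frac{Cr\ell}s\geq bk^2-Cr^{5/2}.
\]
Therefore $bg^2\leq r\cV+Cr^{5/2}$. Lemma \ref{lem:osc} and the Cauchy-Schwarz inequality yield $\iint_Qg\leq Cr^{1+1/36}\ell\tau$. Apply Lemma \ref{lem:trace} with
\[
\chi=\frac{t-s}\tau\min\Big\{1,\frac{X(s)+\ell-x}\ell\Big\}\qquad\text{to get}\qquad\int_s^{s+\tau}\frac{t-s}\tau\,g^2(t,X(t))\,dt\leq Cr^{2+\frac1{36}}\tau.
\]
For $t-s\leq r^{1/72}\tau$ we use $g\leq r$ instead. Along $X$ this gives $\int g^2\,dt\leq Cr^{2+1/72}\tau$, and then $\int g\,dt\leq Cr^{1+1/144}\tau$. It remains to integrate the inequality $a\rho^2\geq k^2-2rg-Cr^3$ along $X$.
\end{proof}

\subsection{Proof of the blowup}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
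First, we choose a scale. The function $h^{-\alpha}\omega(h)$ is continuous, positive, and tends to zero. Hence there are arbitrarily large $h$ such that
\[
\omega(h')\leq\omega(h)(h'/h)^\alpha,\quad\forall~h'\geq h.
\]
For such an $h$, set $r_1=\omega(h)/h$ and $t_1=h/r_1$. Note that $r_1\to0$ as $h\to\infty$. By Lemma \ref{lem:decay}, there is $C_1\geq1$, independent of $h$, such that
\begin{equation}\label{eq:envelope}
A(t)\leq C_1h(t/t_1)^{1-\beta_*},\qquad N(t)\leq r(t):=C_1r_1(t/t_1)^{-\beta_*},\qquad\forall~t\geq t_1.
\end{equation}
Moreover, $r(t)^2t\geq r_1^2t_1=\omega(h)\geq\omega(1)$. In particular $r(t)^{-3/2}\leq Cr_1^{1/2}t$. We may therefore pick $s_0\in[\frac32t_1,2t_1]$ such that $s_0-t_1$ is an integer multiple of $r(t_1)^{-3/2}$.

Next, we choose the path $X$. Take an interval of length $h$ with initial mass $\mathfrak m\geq\omega(h)/2$, and follow its cars. By \eqref{eq:speeds} and \eqref{eq:envelope}, they occupy an interval of length at most $Ch$ until time $2t_1$. Their center of mass moves to the left with speed
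\[
\frac1{\mathfrak m}\int\rho V\,dx\geq\frac1{\mathfrak m}\int\rho^2\,dx\geq\frac{\mathfrak m}{Ch}\geq cr_1,
\]
where the integrals are over the occupied interval. So one of these cars travels at least $cr_1(s_0-t_1)$ during $[t_1,s_0]$. Let $X$ be the characteristic path through that car at time $t_1$. Since $\Lambda\geq V$, it travels at least as far.

Divide $[t_1,s_0]$ into intervals of length $r(t_1)^{-3/2}$, and apply \eqref{eq:growth1} on each with $r=r(t_1)$. The mean of $v$ over these intervals is at least $c$. By Jensen's inequality, for large $h$,
\begin{equation}\label{eq:start}
m(s_0)\geq cr_1^2t_1.
\end{equation}

Finally, let $s_{i+1}=s_i+r(s_i)^{-3/2}$, so that $s_{i+1}\leq2s_i$ and $s_i\to\infty$. From \eqref{eq:growth2} and the inequality $(1+x)^{1/b}\leq1+x/b$, we obtain
\[
\frac{m(s_{i+1})}{s_{i+1}^{1/b}}\geq\frac{m(s_i)}{s_i^{1/b}}-C\int_{s_i}^{s_{i+1}}r(t)^{2+\frac1{144}}\,t^{-1/b}\,dt.
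\]
The integral over $[t_1,\infty)$ converges, because $2\beta_*+1/b=1$. Summing and using \eqref{eq:start},
\[
\frac{m(s_i)}{s_i^{1/b}}\geq\big(c-Cr_1^{\frac1{144}}\big)\,r_1^2\,t_1^{1-1/b},\quad\forall~i\geq0.
\]
Fix $h$ so large that the right-hand side is positive. Since $m(t)\leq\int_0^tN^2$, this contradicts \eqref{eq:fast}.

For the last assertion, \eqref{A2} and $\rho_0\in L^p$ with $p\leq p_*$ imply $\rho_0\in L^{p_*}$. Since $1-1/p_*=\alpha$, H\"older's inequality gives $\omega(h)\leq2K+\|\rho_0\|_{L^{p_*}(|x|>K)}h^\alpha$ for every $K>0$. This implies \eqref{eq:super}.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

We now prove Theorem \ref{thm:global}. Since the equation is autonomous, we may prescribe the data at a large time $t_0$. The argument has three parts.
\begin{enumerate}
\item We join two self-similar solutions of a Burgers equation by a smooth front.
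\item We show that the density stays close to this pattern as long as it is smooth. No quantitative bound on $\pa_x\rho$ is used here.
\item We bound $\pa_x\rho$, using a local threshold outside the front and the mediant \eqref{eq:mediant} inside it.
\end{enumerate}

Set $\beta=\frac1{q+1}$ and $\gamma=1-\beta$. The assumption $q>p_*$ allows us to fix positive numbers $r_\pm$, and then $\sigma_1$, such that
\begin{equation}\label{eq:ratio}
\frac{q+1}{q-1}<\frac{r_+}{r_-}<b,\qquad(2+W)r_+<\sigma_1<\sigma_0:=b(r_++r_-).
\end{equation}

\subsection{The outer waves}
Let $\zeta_0=-\sigma_0/\gamma$ and $B_\pm=r_\pm^q(\zeta_0+2br_\pm)$. Then $B_-<0$, and the first inequality in \eqref{eq:ratio} says that $B_+>0$. We define $P_\pm(\zeta)>0$ by
\[
\zeta=B_\pm P_\pm^{-q}-2bP_\pm,\qquad P_\pm(\zeta_0)=r_\pm.
\]
Here $d\zeta/dP=-P^{-q-1}(qB_\pm+2bP^{q+1})$, and
\[
qB_\pm+2br_\pm^{q+1}=\pm(q+1)\,b\,r_\pm^q(r_+-r_-).
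\]
Hence, for a small $\eps_0>0$, the function $P_\pm$ is smooth and monotone on $\{\pm(\zeta-\zeta_0)\geq-2\eps_0\}$, and $P_\pm\approx(1+|\zeta|)^{-1/q}$ there. The same formulas give
\begin{equation}\label{eq:Psum}
(P_++P_-)'(\zeta_0)=-\beta/b.
\end{equation}
The outer waves are $\varrho_\pm(t,x)=t^{-\beta}P_\pm(xt^{-\gamma})$. Write $\varrho$ for either of them, and put $\xi=t\varrho^{q+1}$. On their domains, $\xi\leq C$, $\pm(qB_\pm+2b\xi)\geq c$, and
\begin{equation}\label{eq:outer}
\begin{gathered}
\varrho\approx(|x|+t^\gamma)^{-1/q},\qquad\pa_t\varrho=2b\varrho\,\pa_x\varrho,\\
\pa_x\varrho=-\frac{\varrho^{q+1}}{qB_\pm+2b\xi},\qquad|\pa_x^k\varrho|\leq C_k\varrho^{kq+1}.
\end{gathered}
\end{equation}
We decrease $\eps_0$ so that $P_+<bP_-$ and $P_+-P_-\geq\frac34(r_+-r_-)$ for $|\zeta-\zeta_0|\leq\eps_0$.

\subsection{Fronts}
Let $0<v_-<v_+<bv_-$. A traveling wave of the leading-order equation $\pa_t\rho=\pa_x(\rho(\rho+\rhob))$ with these end states satisfies
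\begin{equation}\label{eq:front}
\phi(\phi+\widetilde\phi)=b(v_++v_-)\phi-bv_+v_-.
\end{equation}
Equivalently, $\widetilde\phi=G(\phi)$, where $G(v)=b(v_++v_-)-v-bv_+v_-/v$. The function $G$ is strictly concave and satisfies $G(v_\pm)=Wv_\pm$. Its derivative is positive on the interval $(0,\sqrt{bv_+v_-})$, which contains $[v_-,v_+]$. A \emph{front} is a continuous solution of \eqref{eq:front} with values in this interval and with $\phi(\pm\infty)=v_\pm$. See \cite{RS} for traveling waves of related traffic models.

\begin{lemma}\label{lem:front}
A front exists. Every front belongs to $C_b^\infty(\R)$, and satisfies $\phi'>0$ and $\cD\phi>0$.
\end{lemma}
\begin{proof}
For existence, we use monotone iteration as in \cite{Di}. Put $u=v_+-\phi$ and $u_*=v_+-v_-$. The equation becomes $u=g(\widetilde u)$, where $g(s)=v_+-G^{-1}(Wv_+-s)$ is an increasing, strictly concave map of $[0,Wu_*]$ onto $[0,u_*]$. In particular $Wg'(0)>1$. Choose $\nu>0$ with $g'(0)\int w(z)e^{-\nu z}dz=1$, and let $\vartheta=g'(0)\int w(z)e^{-2\nu z}dz<1$. Define
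\[
u^\sharp=\min\{u_*,e^{-\nu y}\},\qquad u^\flat=(e^{-\nu y}-Ke^{-2\nu y})_+.
\]
Since $g'(0)s-Cs^2\leq g(s)\leq g'(0)s$, the map $u\mapsto g(\widetilde u)$ sends $u^\sharp$ below itself, and sends $u^\flat$ above $(e^{-\nu y}-(K\vartheta+C)e^{-2\nu y})_+$. For large $K$ the last function is at least $u^\flat$, and $u^\flat\leq u^\sharp$. The iterates of $u^\sharp$ therefore decrease to a non-increasing fixed point between $u^\flat$ and $u^\sharp$. It is continuous and vanishes at $+\infty$. Its limit at $-\infty$ is a positive solution of $u=g(Wu)$, hence equals $u_*$.

Now let $\phi$ be any front. Then $G'(\phi)\geq c>0$, $\phi\in C^1$, and
\begin{equation}\label{eq:frontode}
G'(\phi)\phi'=\cD\phi=\widetilde{\phi'}.
\end{equation}
This gives $\phi\in C_b^\infty$. Let $e(y)=\phi(y)-\inf_{[y,\infty)}\phi$. Where $e>0$, the infimum is locally constant, and \eqref{eq:frontode} gives $e'\geq-Ce$. So if $e(y_0)=0$, then $e=0$ on $(-\infty,y_0]$, and $\phi$ is non-decreasing there. In the same way, if $\phi(y_0)=\sup_{[y_0,\infty)}\phi$, then $\phi$ is non-increasing on $(-\infty,y_0]$. Since $\phi$ has a limit at $+\infty$, one of these two cases occurs for arbitrarily large $y_0$. Thus $\phi$ is monotone, and it is non-decreasing because $v_-<v_+$.

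If $\phi'(y_0)=0$, repeated use of \eqref{eq:frontode} gives $\phi'=0$ on $[y_0,\infty)$. Then both cases occur at $y_0$, and $\phi$ is constant, which is impossible. So $\phi'>0$, and $\cD\phi>0$ by \eqref{eq:frontode}.
\end{proof}

We call a front \emph{centered} if $v_\pm=P_\pm(\zeta)$ for some $|\zeta-\zeta_0|\leq\eps_0$, and
\[
\big|\widetilde\phi(0)-\tfrac W2(v_++v_-)\big|\leq\lambda_0:=\tfrac W8(r_+-r_-).
\]

\begin{lemma}\label{lem:tails}
For all small $\kappa>0$, every centered front satisfies
\[
|\phi(y)-v_\pm|+\phi'(y)\leq Ce^{-2\kappa|y|},\quad\forall~\pm y\geq0.
\]
\end{lemma}
\begin{proof}
By monotonicity, $W\phi(0)\leq\widetilde\phi(0)\leq W\phi(L)$. Hence $v_+-\phi\geq\frac14(r_+-r_-)$ for $y\leq0$, and $\phi-v_-\geq\frac14(r_+-r_-)$ for $y\geq L$. Also,
\[
W\big(\phi(y+L)-\phi(y)\big)\geq(\widetilde\phi-W\phi)(y)=\frac{b(\phi-v_-)(v_+-\phi)}\phi(y).
\]
It follows that $\phi(y+L)-v_-\geq(1+c)(\phi(y)-v_-)$ for $y\leq0$, and $v_+-\phi(y+L)\leq(1-c)(v_+-\phi(y))$ for $y\geq L$. This is the bound on $\phi$. The bound on $\phi'$ follows from \eqref{eq:frontode}.
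\end{proof}

\subsection{The initial data and the location of the front}
Let $\phi_0$ be a front with end states $r_\pm$, translated so that $\widetilde\phi_0(0)=\frac W2(r_++r_-)$. Fix a smooth cutoff $0\leq\psi_0\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $y=x-\zeta_0t_0^\gamma$ and $\psi=\psi_0(yt_0^{-\gamma/2})$, define
\[
H=\frac{\phi_0(y)-r_-}{r_+-r_-}\,\psi+\mathbf 1_{\{y>0\}}(1-\psi),\qquad\rho_*=(1-H)\varrho_-(t_0,\cdot)+H\varrho_+(t_0,\cdot).
\]
We consider all data $\rho(t_0,\cdot)=\rho_0\in C_b^\infty(\R)$ with
\begin{equation}\label{eq:data}
|\rho_0-\rho_*|+(|x|+t_0^\gamma)|\rho_0'-\rho_*'|\leq t_0^{-1}(|x|+t_0^\gamma)^{-1/q}.
\end{equation}

The parameters are chosen in the following order. First, $\kappa$ is small. Constants $c,C$ may depend on $w,q,r_\pm,\sigma_1,\kappa$, but on no later parameter. Next, $\delta>0$ is small. Then $R\geq L$ is so large that
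\begin{equation}\label{eq:R}
(1+|y|)e^{-\kappa|y|}\leq\delta^2,\quad\forall~|y|\geq R,
\end{equation}
and $R_1=R+2L$. The time $t_0$ is chosen last, and all statements below are for large $t_0$. The symbol $o(1)$ denotes a quantity that tends to zero as $t_0\to\infty$ with the other parameters fixed, uniformly in the data, in time, and in the spatial region under discussion.

By Lemma \ref{lem:tails} and \eqref{eq:data}, at $t=t_0$ and for $\pm y\geq0$,
\begin{equation}\label{eq:init}
\begin{aligned}
|\rho_0-\varrho_\pm|&\leq Ct_0^{-\beta}e^{-2\kappa|y|}+o(1)\varrho_\pm,\\
|\rho_0'-\pa_x\varrho_\pm|&\leq Ct_0^{-\beta}e^{-2\kappa|y|}+o(1)\varrho_\pm^{q+1}.
\end{aligned}
\end{equation}
Moreover, as functions of $y$,
\begin{equation}\label{eq:initloc}
t_0^\beta\rho_0\to\phi_0\quad\text{in }C^1_{\rm loc}(\R),\quad\text{as }t_0\to\infty.
\end{equation}

We track the front by a shift that depends on the solution, a device familiar from the stability theory of shocks, see e.g. \cite{KV}. Let $S(t_0)=\zeta_0t_0^\gamma$ and
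\begin{equation}\label{eq:S}
S'=-\sigma-\delta t^{-\beta}\lambda,
\end{equation}
where
\[
\sigma(t)=b(\varrho_++\varrho_-)(t,S),\qquad\lambda(t)=t^\beta\Big(\rhob-\frac W2(\varrho_++\varrho_-)\Big)(t,S).
\]
From now on, $y=x-S(t)$ and $\zeta(t)=S(t)t^{-\gamma}$. We make the \emph{a priori assumption} that $\rho$ is smooth and $S$ is defined on $[t_0,T]$, and that on this time interval
\begin{equation}\label{eq:B}
\begin{cases}
|\rho-\varrho_\pm|\leq\delta\varrho_\pm&\text{for }\pm y\geq R,\\
(1-\delta)\varrho_-\leq\rho\leq(1+\delta)\varrho_+&\text{for }|y|\leq R,\\
|\lambda|\leq\lambda_0.
\end{cases}
\end{equation}

Equation \eqref{eq:S} reads $t\zeta'=-\gamma\zeta-b(P_++P_-)(\zeta)-\delta\lambda$. The sum of the first two terms vanishes at $\zeta_0$. By \eqref{eq:Psum}, its derivative there is $\beta-\gamma<0$. Hence
\begin{equation}\label{eq:zeta}
|\zeta(t)-\zeta_0|\leq C\delta<\eps_0.
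\end{equation}
Consequently $\varrho_\pm\geq ct^{-\beta}(1+|y|)^{-1}$ for $\pm y\geq0$. By \eqref{eq:R}--\eqref{eq:initloc}, the assumption \eqref{eq:B} holds at $t_0$ with $\delta/2$ and $\lambda_0/2$ in place of $\delta$ and $\lambda_0$. For $|y|\leq t^{\gamma/2}$, it implies
\begin{equation}\label{eq:near}
\begin{gathered}
t^\beta\varrho_\pm=r_\pm+O(\delta),\qquad t^\beta\sigma=\sigma_0+O(\delta),\qquad-t^\beta S'=\sigma_0+O(\delta),\\
r_--C\delta\leq t^\beta\rho\leq r_++C\delta,\qquad t^\beta\Lambda\leq(2+W)r_++C\delta\leq\sigma_1-c.
\end{gathered}
\end{equation}

We will use two kinds of barriers in the outer zones $Z_\pm=\{\pm y\geq R_1\}$. In $Z_\pm$, we write $\varrho=\varrho_\pm$.

\begin{lemma}\label{lem:barriers}
Assume \eqref{eq:B}. Let $j\in\{1,q+1\}$, let $h$ be a fixed smooth positive function on the closure of the range of $\xi$, and let $\cE=t^{-\beta}e^{-\kappa(|y|-R_1)}$. Then, in $Z_\pm$,
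\begin{align}
\cL\big(\varrho^jh(\xi)\big)&\geq\varrho^{j+q+1}\big(h'-C\delta(h+|h'|)-o(1)\big),\label{eq:barrier1}\\
\cL\cE&\geq ct^{-\beta}\cE-o(1)\varrho^{2q+2}.\label{eq:barrier2}
\end{align}
\end{lemma}
\begin{proof}
Let $e=\rho-\varrho$. By \eqref{eq:expand}, \eqref{eq:outer} and \eqref{eq:B},
\begin{equation}\label{eq:drift}
\Lambda+WJ-2b\varrho=(2+W)e+\widetilde e+O(\varrho^2)=O(\delta\varrho).
\end{equation}
For $\Gamma=\varrho^jh(\xi)$, we have $\cD\Gamma=W\pa_x\Gamma+o(1)\varrho^{j+q}$ and $|\pa_x\Gamma|\leq C\varrho^{j+q}(h+|h'|)$. Also $(\pa_t-2b\varrho\pa_x)\Gamma=\varrho^{j+q+1}h'$. This proves \eqref{eq:barrier1}.

For $R_1\leq\pm y\leq t^{\gamma/2}$, expanding $e^{\mp\kappa z}-1$ in the definition of $\cD$ gives
\[
\frac{\cL\cE}\cE=\pm\kappa(\Lambda+WJ+S')+O(\kappa^2t^{-\beta})-\frac\beta t.
\]
By \eqref{eq:near} and \eqref{eq:drift}, $\pm t^\beta(\Lambda+WJ+S')=b(r_+-r_-)+O(\delta)$. The implied constants are uniform for $\kappa\leq1$. So $\cL\cE\geq ct^{-\beta}\cE$ if $\kappa$ and $\delta$ are small. For $|y|\geq t^{\gamma/2}$ we have $\varrho\geq c|y|^{-2/q}$, and both $\cE$ and $\cL\cE$ are $o(1)\varrho^{2q+2}$.
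\end{proof}

\subsection{Bounds on the density}
The following quantity measures the distance of $(\rho,E)$ from the chord between the two end states in the phase plane:
\[
\Theta=E-\sigma(t)\rho+\pi(t),\qquad\pi(t)=b(\varrho_+\varrho_-)(t,S(t)).
\]

\begin{proposition}\label{prop:density}
For large $t_0$, the bounds \eqref{eq:B} hold as long as the solution is smooth. For each fixed $Y>0$, there is $c_Y>0$, independent of $t_0$, such that for large $t_0$,
\begin{equation}\label{eq:inner}
t^{2\beta}\Theta=o(1)\quad\text{and}\quad t^\beta n\geq c_Y,\quad\forall~|y|\leq Y.
\end{equation}
\end{proposition}
\begin{proof}
We assume \eqref{eq:B} on $[t_0,T]$, prove \eqref{eq:inner} there, and then improve \eqref{eq:B}.

\emph{Step 1: the outer zones.} Let $e=\rho-\varrho$. Since $\cL\rho=0$, we have
\[
\cL e=(\Lambda+WJ-2b\varrho)\pa_x\varrho+O(\varrho^{2q+2}).
\]
By \eqref{eq:drift}, there is $C_2\geq1$ such that $|\cL e|\leq C_2\varrho^{q+1}(\sup_{[x,x+L]}|e|+\varrho^2)$ in $Z_\pm$. Fix $\eps>0$, and set $K=8C_2$ and $\Gamma=\eps\varrho\exp(K\xi)+\cE$. Lemma \ref{lem:barriers} and $\varrho^{q+1}\leq C/t$ give
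\[
\cL\Gamma\geq4C_2\eps\varrho^{q+2}\exp(K\xi)+ct^{-\beta}\cE\geq C_2\varrho^{q+1}\Big(\sup_{[x,x+L]}\Gamma+\varrho^2\Big).
\]
We have $|e|\leq\Gamma$ at $t_0$, by \eqref{eq:R} and \eqref{eq:init}. For $R_1-L\leq|y|\leq R_1$, we have $|e|\leq C\delta t^{-\beta}\leq\cE$ by \eqref{eq:B}. Since $\cL|e|\leq|\cL e|$ where $e\neq0$, Lemma \ref{lem:comparison} applies to $|e|-\Gamma$. As $\eps$ is arbitrary,
\begin{equation}\label{eq:outerbound}
|\rho-\varrho_\pm|\leq o(1)\varrho_\pm+\cE\quad\text{in }Z_\pm.
\end{equation}

\emph{Step 2: the chord.} Let $Y\geq R_1+L$. The polynomial $bv^2-\sigma v+\pi$ vanishes at $v=\varrho_\pm(t,S)$. Hence \eqref{eq:expand} and \eqref{eq:outerbound} give
\[
t^{2\beta}|\Theta|\leq\eps_Y:=Ce^{-\kappa(Y-R_1)},\quad\forall~Y\leq|y|\leq Y+L.
\]
At $t=t_0$, the same bound holds for all $|y|\leq Y+L$, by \eqref{eq:front} and \eqref{eq:initloc}.

From \eqref{eq:Lrho} we get $\cL\Theta=-\sigma'\rho+\pi'$. Therefore $|\cL(t^{2\beta}\Theta)|\leq C/t$ for $|y|\leq Y$. By \eqref{eq:near}, $-S'-\Lambda\geq ct^{-\beta}$ there. So, for a large constant $\nu$,
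\[
\cL(-e^{-\nu y})\geq e^{-\nu y}\big(\nu(-S'-\Lambda)-w_0J\big)\geq t^{-\beta}e^{-\nu Y}.
\]
For large $t_0$ we have $t_0^{-\gamma/2}t^{-\beta}e^{-\nu Y}\geq C/t$. Lemma \ref{lem:comparison} then yields
\[
\pm t^{2\beta}\Theta\leq\eps_Y+t_0^{-\gamma/2}\big(e^{\nu Y}-e^{-\nu y}\big),\quad\forall~|y|\leq Y.
\]
Since $Y$ can be arbitrarily large, this proves the first part of \eqref{eq:inner}.

\emph{Step 3: convergence to fronts.} Take any sequence of starting times $t_0\to\infty$, of data \eqref{eq:data}, and of times $t\in[t_0,T]$. Consider the profiles $y\mapsto t^\beta\rho(t,S(t)+y)$. We claim that a subsequence converges locally uniformly to a centered front.

We may assume that $P_\pm(\zeta(t))\to v_\pm$. Let $G$ correspond to these states. By \eqref{eq:near}, on bounded sets the profiles eventually take values in $[r_--C\delta,r_++C\delta]$, where $G'\geq c$. Step 2 and \eqref{eq:expand} give
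\[
G(t^\beta\rho)-t^\beta\rhob\to0\quad\text{locally uniformly}.
\]
The functions $t^\beta\rhob$ are locally equi-Lipschitz, since $\pa_x\rhob=\cD\rho$. So a subsequence of them converges locally uniformly, and then so do the profiles. The limit solves \eqref{eq:front}. It tends to $v_\pm$ at $\pm\infty$ by \eqref{eq:outerbound}, and it is centered because $|\lambda|\leq\lambda_0$. This proves the claim.

Every front has $\cD\phi>0$. If the second part of \eqref{eq:inner} failed, the claim would produce a front with $\cD\phi\leq0$ at some point. Hence \eqref{eq:inner} holds.

\emph{Step 4: closing the a priori assumption.} Choose $Y$ so large that $\cE\leq\frac\delta4\varrho$ for $|y|\geq Y$. In that region, \eqref{eq:outerbound} gives $|\rho-\varrho_\pm|\leq\frac\delta2\varrho_\pm$. For $|y|\leq Y$, we use Step 3. A centered front takes values in $[v_-,v_+]$, and satisfies $|\phi-v_\pm|\leq C\delta^2$ for $\pm y\geq R$, by Lemma \ref{lem:tails} and \eqref{eq:R}. Therefore the first two lines of \eqref{eq:B} hold with $\delta/2$ in place of $\delta$.

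For the third line, note that $\pa_t\rhob=\cD E=\cD\Theta+\sigma n$. By \eqref{eq:S} and \eqref{eq:inner},
\[
\lambda'=t^\beta\cD\Theta(t,S)-\delta\lambda\,n(t,S)+O(1/t)=t^{-\beta}\big(o(1)-\delta\lambda\,t^\beta n(t,S)\big).
\]
So $|\lambda|$ decreases whenever $|\lambda|\geq\lambda_0/2$, and hence $|\lambda|\leq\lambda_0/2$ on $[t_0,T]$.

It remains to check that \eqref{eq:B} persists for a short time after $T$, uniformly in $x$. The path $S$ continues by \eqref{eq:zeta}. Characteristic paths have speed at most $2$, and $|\dot\rho|\leq w_0\rho$ along them, while $\log\varrho_\pm$ is Lipschitz. Thus $\rho/\varrho_\pm$ changes by a uniformly small amount along these paths in a short time. On bounded sets of $y$ we use continuity. The set of admissible $T$ is therefore both open and closed.
\end{proof}

\subsection{A threshold for the slope}
Along the characteristics of the outer Burgers equation, $\pa_x\varrho$ solves a Riccati equation with coefficient $2b$. We define the threshold by a slightly worse local equation. Let
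\[
\eta=\frac{\varrho^{q+1}}{K_\pm-2b'\xi},\qquad\text{so that}\qquad(\pa_t-2b\varrho\,\pa_x)\eta=2b'\eta^2.
\]
Here $b'>b$ is close to $b$, $K_-<q|B_-|$ is close to $q|B_-|$, and $K_+$ is large. These numbers are fixed before $\delta$, so that the denominators are bounded below by a positive constant. By \eqref{eq:outer},
\begin{equation}\label{eq:eta}
\eta\approx\varrho^{q+1}\leq C/t,\qquad\eta\geq\pa_x\varrho+c\varrho^{q+1}.
\end{equation}

Inside the front we use the quantity $\theta$ of Lemma \ref{lem:identities}, with $\varsigma=\sigma_1t^{-\beta}$. By \eqref{eq:near}, on bounded sets of $y$,
\begin{equation}\label{eq:dtheta}
d=\frac{\theta+Jn}{\varsigma-\Lambda},\qquad\varsigma-\Lambda\approx t^{-\beta},\qquad J\approx t^{-\beta},\qquad\sigma-\varsigma\geq ct^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:outerslope}
There is a constant $C_3$ with the following property. If $\theta\leq\delta t^{-2\beta}$ for $|y|\leq R_1$ and $t\in[t_0,T]$, then
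\[
d\leq D:=\eta+C_3\delta\cE\quad\text{in }Z_\pm,\quad\forall~t\in[t_0,T].
\]
\end{lemma}
\begin{proof}
For $R_1-L\leq|y|\leq R_1$, the first line of \eqref{eq:B} gives $|n|\leq C\delta t^{-\beta}$. Then \eqref{eq:dtheta} gives $d\leq C_3\delta t^{-\beta}\leq D$ there, which fixes $C_3\geq1$. At $t=t_0$, we have $d\leq D$ by \eqref{eq:R}, \eqref{eq:init} and \eqref{eq:eta}.

Since $b'>b$ and $\widetilde\eta=(W+o(1))\eta$, Lemma \ref{lem:barriers} yields
\[
\cL D\geq2\eta(\eta+\widetilde\eta)+ct^{-\beta}C_3\delta\cE.
\]
The terms of $2D(D+\widetilde D)$ that contain $\cE$ add up to at most $C(\delta t^{-\beta}+t^{-1})C_3\delta\cE$. Hence $\cL D\geq2D(D+\widetilde D)$ for small $\delta$.

On the other hand, $0\leq f'(\rho)\leq1$ because $\rho$ is small. So \eqref{eq:Ld} gives $\cL d\leq2d(d+\widetilde{d_+})$ where $d>0$. As $d$ is bounded on $[t_0,T]\times\R$, the function $d-D$ satisfies the hypotheses of Lemma \ref{lem:comparison} in each of $Z_\pm$.
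\end{proof}

\subsection{Global behavior of solutions}
Let $0<\varphi\leq1$ be a smooth function, equal to $e^{-\kappa|y|/2}$ for $|y|\geq L$.

\begin{proposition}\label{prop:slope}
There exist $\eps\in(0,\delta]$ and $Y>R_1$ such that, for large $t_0$ and as long as the solution is smooth,
\begin{equation}\label{eq:slope}
\theta<\Phi:=\eps t^{-2\beta}\varphi(y),\quad\forall~|y|\leq Y+L.
\end{equation}
\end{proposition}
\begin{proof}
We choose $\eps$ first, then $Y$, then $t_0$. By \eqref{eq:front} and \eqref{eq:initloc}, at the initial time $t_0^{2\beta}\theta=(\sigma_1-\sigma_0)\phi_0'+o(1)$. So \eqref{eq:slope} holds initially. Suppose it fails, and let $(t,x)$ be a point of equality at the first such time. Lemma \ref{lem:outerslope} applies up to that time.

For $Y\leq|y|\leq Y+L$, we have $n>0$ by \eqref{eq:inner}. Hence
\[
t^{2\beta}\theta\leq Ct^\beta D\leq Ce^{-\kappa(Y-R_1)}+o(1)<\eps e^{-\kappa(Y+L)/2},
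\]
provided $Y$ is large in terms of $\eps$. Thus the point of equality has $|y|<Y$. At this point $\pa_t(\theta-\Phi)\geq0$, $\pa_x(\theta-\Phi)=0$ and $\cD(\theta-\Phi)\leq0$. Therefore
\begin{equation}\label{eq:touch}
\cL\theta\geq\cL\Phi.
\end{equation}

We estimate $\cL\theta$ there using \eqref{eq:Ltheta}. Both $\theta$ and $n$ are positive. From \eqref{eq:dtheta}, \eqref{eq:coeff} and $f(\rho)=o(1)$,
\[
cn\leq d\leq C(n+t^\beta\theta),\qquad\pa_xJ\geq cn,\qquad\pa_x\Lambda\leq C(n+t^\beta\theta).
\]
By \eqref{eq:inner}, the mediant in \eqref{eq:mediant} equals
\[
\frac{\cD E}{\cD\rho}=\sigma+\frac{\cD\Theta}n=\sigma+o(1)\,t^{-\beta}.
\]
It exceeds $\varsigma$ by at least $ct^{-\beta}$, so $\widetilde\theta\leq-ct^{-\beta}n$. Also $\varsigma'd\leq0$. By Young's inequality,
\[
\cL\theta\leq C(n+t^\beta\theta)\theta-ct^{-\beta}n^2\leq t^{-3\beta}\big(C\eps^2\varphi^2-c(t^\beta n)^2\big).
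\]
The constants here do not depend on $\eps$ or $Y$.

If $R_1\leq|y|<Y$, the computation for \eqref{eq:barrier2}, with $\kappa/2$ in place of $\kappa$, gives $\cL\Phi\geq c\eps t^{-3\beta}\varphi$. Then \eqref{eq:touch} requires $c\leq C\eps$. If $|y|\leq R_1$, then $\cL\Phi\geq-C\eps t^{-3\beta}$ and $t^\beta n\geq c_{R_1}$. In this case \eqref{eq:touch} requires $c\,c_{R_1}^2\leq C\eps$. Both are false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $t_0$ large enough for the preceding results. By \eqref{eq:outer}, the function $\rho_*$ has the stated decay. For small $\eps_*$, condition \eqref{eq:sub} implies \eqref{eq:data}, and hence \eqref{A2}.

Proposition \ref{prop:slope} and \eqref{eq:dtheta} give $d\leq Ct^{-\beta}$ for $|y|\leq R_1$. Lemma \ref{lem:outerslope} gives the same bound for $|y|\geq R_1$. By Theorem \ref{thm:lwp}, the solution is global. Finally, \eqref{eq:B} gives $\|\rho(t)\|_{L^\infty}\approx t^{-\beta}$. Shifting time by $t_0$ completes the proof.
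\end{proof}

\appendix

\section{Energy estimates}

We prove Lemma \ref{lem:osc}. Recall that $\rho\leq r$ on $[s,s+\tau]$, with $\ell=r^{-1/2}$ and $r\tau=\ell$. In particular $|n|\leq w_0r$. Let $0\leq\chi(x)\leq1$ be a cutoff, equal to $1$ on $I$, supported in an interval of length $3\ell$, and with $|\chi'|\leq C/\ell$. Double integrals are over $[s,s+\tau]\times\R$ unless indicated otherwise.

We first estimate $n$. Multiplying \eqref{eq:moving} by $\rho$, we get
\[
\pa_t\frac{\rho^2}2=\pa_x\Big((1-a)\frac{\rho^2}2+\frac23a\rho^3\Big)+an\rho^2\Big(\frac12-\frac\rho3\Big).
\]
The last term is $\frac12\rho^2n+O(r^4)$. For $u,v\geq0$,
\[
3u^2(v-u)=v^3-u^3-(v-u)^2(v+2u)\leq v^3-u^3-|v-u|^3.
\]
Integrating against $\mu$ and using Jensen's inequality gives $3\rho^2n\leq\pa_x\widetilde{\rho^3}-w_0^{-2}|n|^3$. All the fluxes are $O(r^3)$. Hence
\[
\iint\chi|n|^3\leq C(r^2\ell+r^3\tau+r^4\ell\tau)\leq Cr^3\tau.
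\]
By H\"older's inequality, for every interval $I'$ of length at most $4\ell$,
\begin{equation}\label{eq:nL1}
\int_s^{s+\tau}\!\!\int_{I'}|n|\,dx\,dt\leq Cr\ell^{-1/3}\,\ell\tau.
\end{equation}

For the uniform weight, \eqref{eq:nL1} says nothing about oscillations of period $L$. To control them, we use a two-point identity. It is a variant of the modified K\'arm\'an-Howarth-Monin identity for the Burgers equation in \cite{GJO}. Let the subscripts $1$ and $2$ denote evaluation at $x$ and $x'$, and put $e=\rho_2-\rho_1$. By \eqref{eq:moving},
\[
\pa_t\frac{e|e|}2=\Lambda_1\pa_x\frac{e|e|}2+\Lambda_2\pa_{x'}\frac{e|e|}2+|e|(J_2n_2-J_1n_1).
\]
By \eqref{eq:coeff}, $\pa_x\Lambda_1=-2a_1\pa_xe+O(|n_1|)$ and $\pa_{x'}\Lambda_2=2a_2\pa_{x'}e+O(|n_2|)$. Therefore
\begin{equation}\label{eq:twopoint}
\pa_t\frac{e|e|}2=\pa_xF_1+\pa_{x'}F_2+O\big(r^2(|n_1|+|n_2|)\big),
\end{equation}
where
\[
F_1=\Lambda_1\frac{e|e|}2+a_1\frac{|e|^3}3,\qquad F_2=\Lambda_2\frac{e|e|}2-a_2\frac{|e|^3}3.
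\]
Both fluxes are $O(r^3)$ and vanish when $x'=x$. Since $\Lambda_2-\Lambda_1=2a_1e+O(|a_2-a_1|)$, for $x'\geq x$ we have
\[
F_2-F_1=\frac{a_1}3|e|^3+O\Big(r^2\int_x^{x'}|n|\Big).
\]

Fix $z\in(0,L]$. Multiply \eqref{eq:twopoint} by $\chi(x)$, and integrate in $t$ and over the strip $x<x'<x+z$. The flux terms contribute $\iint\chi\,(F_2-F_1)|_{x'=x+z}$, plus a term containing $\chi'$ of size $O(r^3\tau)$. The time derivative contributes $O(r^2\ell)=O(r^3\tau)$. Using \eqref{eq:nL1}, we arrive at
\[
\iint\chi\,|\rho(t,x+z)-\rho(t,x)|^3\leq Cr^3\tau+Cr^3\ell^{-1/3}\,\ell\tau\leq Cr^3\ell^{-1/3}\,\ell\tau.
\]
By H\"older's inequality, the integral of $|\rho(t,x+z)-\rho(t,x)|$ over $[s,s+\tau]\times I$ is at most $Cr\ell^{-1/9}\ell\tau$. Integrating against $w(z)\,dz$, and noting that $\ell^{-1/9}=r^{1/18}$, we obtain Lemma \ref{lem:osc}.

\end{document}
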